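\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Degree bounds for symmetric differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective form of the theorem of Brunebarbe, Klingler and
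Totaro. If the fundamental group of a compact K\"ahler manifold has a
linear representation with infinite image, then there is a nonzero
symmetric differential whose degree is bounded explicitly in terms of the
rank and the homotopy type. A similar bound holds for logarithmic
differentials on the base of an integral variation of Hodge structure.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold, and let $\sigma(X)$ be the least
$m\ge 1$ for which $H^0(X,S^m\Omega_X^1)\ne 0$. Esnault asked whether such
an $m$ exists whenever $\pi_1(X)$ is infinite. Brunebarbe, Klingler and
Totaro \cite{bkt} proved that it does if $\pi_1(X)$ has a linear
representation $\rho$ with infinite image. The problem treated here is to
make their theorem effective. If $\rho$ has rank $r$, and is either not
rigid, or semisimple and unbounded over a nonarchimedean local field, then
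$\sigma(X)\le r$ by work of Arapura, Katzarkov, Zuo and Klingler
\cite{arapura,katzarkov,zuo1,klingler}. The main remaining case is that of
a variation of Hodge structure. Here the differentials are obtained in
\cite{bkt} by showing that the cotangent bundle of the period image is big,
and this gives no control over their degrees. Effective results are
available for ball quotients (see Wong \cite{wong}), but to our knowledge
no bound was known in general. The rank alone cannot provide one (example
\ref{ex:polydisc}).

We show that $\sigma(X)$ is controlled by the topology of $X$. Suppose that
$X$ is homotopy equivalent to a CW complex with at most $c$ cells in each
dimension. The central estimate (theorem \ref{thm:integral}) says that if
there is a homomorphism $\pi_1(X)\to GL_N(\Z)$ with infinite image, then
$$\sigma(X)\le (10N)^{N^2}c.$$
No polarization, Chern number or other datum of the complex structure
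appears on the right. From this we deduce, in theorem \ref{thm:general}, a
bound for an arbitrary representation with infinite image over any field.
It is an explicit function of the rank and of the number of simplices in a
triangulation. When $\rho$ is semisimple and generically large, the bound
is again linear in $c$, with a constant depending only on $r$ and $\dim X$
(theorem \ref{thm:large}). Theorem \ref{thm:log} gives the displayed bound
for logarithmic differentials on a quasiprojective variety carrying an
integral variation with infinite monodromy. The existence of such
differentials is due to Brunebarbe \cite{brun}; see also \cite{bc}. The
constants are surely not optimal, and we do not know whether the factor $c$
can be removed.

Here is an outline of the proof. As in \cite{bkt}, nonabelian Hodge theory
reduces the problem to a variation of Hodge structure, and we pass to a
smooth model $Y$ of the period image. Let $k=\dim Y$, and let $L$ be the
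Griffiths line bundle. The Higgs field determines a nef subsheaf
$\G\subseteq\Omega_Y^1$. To obtain sections of $S^m\G$ from a vanishing
theorem, the positivity of $S^m\G$ has to outweigh $K_Y$. We compare both
with $L$. On one side, iterating the Higgs field in the manner of Viehweg
and Zuo \cite{vz} bounds $L$ by a multiple of the tautological class of
$\G$, and the multiple depends only on $N$. On the other side, sections of
$K_Y+jL$ inject into the cohomology of a local system on $X$, and so the
number of cells bounds $K_Y\cdot L^{k-1}$. This intersection number does not
see exceptional divisors, and we dispose of those by a minimal model
program along which $\G$ descends.

\section{Symmetric differentials}

By a {\em pair} $(X,D)$ we mean a connected compact K\"ahler manifold $X$
with a reduced simple normal crossing divisor $D$, where $X$ is required to
be projective if $D\ne0$. We write $U=X-D$. A {\em dominant map}
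$f:(X,D)\dashrightarrow (Y,B)$ is a dominant meromorphic map such that
$f^{-1}(B)\subseteq D$ on its domain of definition. The complement of this
domain has codimension at least two. Line bundles will often be written
additively.

\begin{df}
Let $\sigma(U)$ be the least $m\ge1$ such that
$H^0(X,S^m\Omega^1_X(\log D))\neq0$, or $\infty$ if there is none. Let
$c(U)$ be the least $c$ such that $U$ is homotopy equivalent to a finite CW
complex with at most $c$ cells in each dimension.
\end{df}

\begin{lemma}\label{lemma:basic}\
\begin{enumerate}
\item If there is a dominant map $(X,D)\dashrightarrow(Y,B)$, then
$\sigma(X-D)\le\sigma(Y-B)$. In particular, $\sigma(U)$ does not depend on
the compactification of a quasiprojective variety $U$.
\item If $U'\to U$ is a Galois \'etale cover of degree $e$, then
$\sigma(U)\le e\,\sigma(U')$ and $c(U')\le e\,c(U)$.
\item For any local system $W$ on $U$, $\dim H^i(U,W)\le c(U)\rank W$.
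\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull back and apply Hartogs' theorem. For (2), the product of the
Galois conjugates of a nonzero logarithmic differential on $U'$ is nonzero
and descends to $U$. It is logarithmic, because the cover has the form
$(z_1,z_2,\ldots)\mapsto(z_1^q,z_2,\ldots)$ over a general point of $D$.
The assertions about $c$ follow by lifting cells and by using cellular
cochains.
\end{proof}

The effective results which were previously known can be stated as follows.

\begin{thm}[Arapura, Katzarkov, Zuo, Klingler]\label{thm:known}
Let $X$ be compact K\"ahler, with $\sigma(X)>r$.
\begin{enumerate}
\item Up to isomorphism, $\pi_1(X)$ has finitely many semisimple complex
representations of rank at most $r$. Each underlies a polarized complex
variation of Hodge structure.
\item Every semisimple representation of rank at most $r$ over a
nonarchimedean local field is bounded.
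\item Every representation of rank at most $r$ over a field of positive
characteristic has finite image.
\end{enumerate}
\end{thm}

See \cite[theorem 1.6]{klingler} and \cite[sections 4 and 5]{bkt}. The
second half of (1) holds because a rigid representation is fixed by the
$\C^*$-action on Higgs bundles \cite[section 4]{simpson}.

The following standard example shows that the rigid case behaves
differently.

\begin{ex}\label{ex:polydisc}
Let $X$ be the quotient of a product of $n\ge2$ upper half planes by a
torsion free irreducible cocompact lattice in $SL_2(\R)^n$. Then $\pi_1(X)$
has a representation of rank $2$ with infinite image, but $\sigma(X)\ge n$.
\end{ex}

Indeed $\Omega_X^1=L_1\oplus\dots\oplus L_n$, and for $1\le m<n$ each
summand $\bigotimes L_i^{m_i}$ of $S^m\Omega_X^1$ has some $m_i=0$. By the
maximum principle, the norm of a section is constant on the leaf of the
$i$th foliation through a point where it is maximal. This leaf is dense. So
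a nonzero section would trivialize a line bundle of positive degree.

\section{Variations of Hodge structure}\label{sect:vhs}

By a {\em variation} on a pair $(Y,B)$ we mean a polarized complex
variation of Hodge structure $V$ on $Y-B$. When $B\neq0$, we require in
addition that $V$ comes from a polarized integral variation with unipotent
local monodromy. By Schmid \cite{schmid}, the Hodge filtration extends to a
filtration $F^\bullet$ of Deligne's canonical extension by subbundles. We
get a Higgs bundle
$$E=\bigoplus_p E^p=\Gr_FV,\qquad
\theta:E^p\to\Omega_Y^1(\log B)\otimes E^{p-1},\qquad \theta\wedge\theta=0.$$
These constructions commute with tensor operations and pullback. We call
$V$ {\em generically immersive} if $\theta:T_Y(-\log B)\to\End(E)$ is
injective at a general point.

Let $N=\rank V$. Let $F_1\subsetneq\dots\subsetneq F_l$ be the distinct
nonzero proper steps of the Hodge filtration, with ranks $s_1<\dots<s_l$.
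We take the {\em Griffiths bundle} to be
$$L=\det F_1\otimes\dots\otimes\det F_l.$$
The following consequences of Griffiths' curvature formula are well known
\cite{griffiths,zuo2,brun}.

\begin{thm}[Griffiths, Zuo, Brunebarbe]\label{thm:positive}
The curvature of the Hodge metric on $L|_{Y-B}$ is semipositive, and it is
positive where $\theta$ is injective. If $Y$ is projective, then
\begin{enumerate}
\item $L$ is nef, and it is big when $V$ is generically immersive;
\item the dual of a subbundle of $E^p$ annihilated by $\theta$ is nef.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:psef}
Suppose that $Y$ is projective, and that a line bundle $M$ has a nonzero map
to $E^p$ whose image is annihilated by $\theta$. Then $-M$ is
pseudoeffective.
\end{cor}

\begin{proof}
After blowing up, the saturation of the image is a subbundle. The pullback
of $-M$ is then the sum of a nef and an effective divisor.
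\end{proof}

\begin{lemma}\label{lemma:schur}
For each $j\ge1$ there is a variation $W_j$, obtained from $V$ by a Schur
functor, whose smallest nonzero Hodge subbundle is $L^{\otimes j}$, and
$$\rank W_j\le (j+1)^{N(N-1)/2}.$$
\end{lemma}

\begin{proof}
The smallest nonzero Hodge subbundle of
$\bigotimes_i(\wedge^{s_i}V)^{\otimes j}$ is $L^{\otimes j}$. In each fibre
it is the highest weight line for a Borel subgroup of $GL_N$ preserving the
Hodge flag. So it lies in the irreducible summand $W_j$ of highest weight.
This weight $\lambda$ satisfies $\lambda_x-\lambda_y\le j(y-x)$ for $x<y$.
Therefore every factor in Weyl's dimension formula
$\prod_{x<y}(\lambda_x-\lambda_y+y-x)/(y-x)$ is at most $j+1$.
\end{proof}

Now assume that $Y$ is projective of dimension $k\ge1$, and that $V$ is
generically immersive. Since $\theta$ takes values in
$\bigoplus_p\Hom(E^p,E^{p-1})$, we have
\begin{equation}\label{eq:dim}
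k\le \rank E^{\mathrm{even}}\cdot\rank E^{\mathrm{odd}}\le N^2/4 .
\end{equation}
The image of $\theta$ gives a rational section of a Grassmann bundle.
Following \cite[section 3]{bkt}, we blow up $Y$ so that this section is a
morphism, and replace $B$ by its reduced preimage, which we may take to
have simple normal crossings. Then $\theta$ factors through a subbundle
$$\T\subseteq\bigoplus_p\Hom(E^p,E^{p-1})$$
of rank $k$, whose fibres consist of commuting endomorphisms. Put
$\G=\T^*$. Dualizing gives an injection of sheaves of the same rank
\begin{equation}\label{eq:G}
\G\hookrightarrow\Omega_Y^1(\log B).
\end{equation}
Let $\pi:P=\PP(\G)\to Y$ be the bundle of lines in $\T$, and let
$\xi=\OO_P(1)$.

\begin{prop}\label{prop:compare}
The bundle $\G$ is nef, and $a\xi-\pi^*L$ is pseudoeffective for
$a=(N^3-N)/6$.
\end{prop}

\begin{proof}
The Higgs field of $\End(V)$ is the commutator with $\theta$, so it
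annihilates $\T$. Therefore $\G$ is nef by theorem \ref{thm:positive}.

An element $u\in\T_y$ is nilpotent, and acts on tensors as a derivation. By
using a basis in which $u$ is strictly triangular, we see that
$u^{s(N-s)+1}=0$ on $\wedge^sE_y$. Since
$$\sum_i s_i(N-s_i)\le\sum_{s=1}^{N-1}s(N-s)=a,$$
we get $u^{a+1}=0$ on $(\Gr_FW_1)_y$. Consider the maps
$$\phi_j:\pi^*L\otimes\OO_P(-j)\to\pi^*\Gr_FW_1,\qquad
\ell\otimes u^{\otimes j}\mapsto u^j\ell.$$
We have $\phi_0\ne0$ and $\phi_{a+1}=0$. Choose $j\le a$ with $\phi_j\ne0$
and $\phi_{j+1}=0$. Then $u^{j+1}L_y=0$ for all $u\in\T_y$. Differentiating
in the direction of $v\in\T_y$, and using commutativity, gives $vu^jL_y=0$.
So the image of $\phi_j$ is annihilated by the Higgs field of $\pi^*W_1$.
By corollary \ref{cor:psef}, $j\xi-\pi^*L$ is pseudoeffective. Now add the
nef class $(a-j)\xi$.
\end{proof}

\section{Effective nonvanishing}

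This section uses no Hodge theory. We fix a smooth projective variety $Y$
of dimension $k\ge1$, a nef vector bundle $\G$ of rank $k$, and a nef and
big line bundle $L$. Let $\pi:P\to Y$ and $\xi$ be as above, and set
\begin{equation}\label{eq:delta}
A=L+\det\G,\qquad \delta=\frac{(K_Y+(2k+1)A)\cdot L^{k-1}}{L^k}.
\end{equation}
Neither $\delta$ nor $H^0(Y,S^m\G)$ changes if we pull everything back to a
smooth projective birational model over $Y$.

\begin{lemma}\label{lemma:model}
After such a pullback, there is an effective $\Q$-divisor $Z$ on $Y$ such
that
\begin{enumerate}
\item $M=K_Y-Z+(2k+1)A$ is nef;
\item $H^0(Y,S^m\G\otimes\OO_Y(\lceil Z\rceil))=H^0(Y,S^m\G)$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A$ is nef and big, we can choose $\Delta\sim_\Q(2k+1)A$ with
$(Y,\Delta)$ klt. Run a $(K_Y+\Delta)$-minimal model program with scaling,
$Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots$. It terminates by
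\cite[corollary 1.4.2]{bchm}, because $\Delta$ is big.

We check by induction that $Y_i$ is terminal, and that the transform $A_i$
of $A$ is a nef and big Cartier divisor which agrees with $A$ on a common
resolution. Given this for $i$, the extremal ray to be contracted is
$K_{Y_i}$-negative. By the cone theorem \cite[theorem 3.7]{km} it contains
a curve $C$ with
$$0\le (2k+1)A_i\cdot C<-K_{Y_i}\cdot C\le 2k.$$
Thus $A_i\cdot C=0$. By the same theorem, $A_i$ is the pullback of a line
bundle under the contraction. As $A_i$ is big, the contraction is
birational. The step is also a step of a $K_{Y_i}$-minimal model program,
so the assertion holds for $i+1$.

The program therefore ends with a terminal variety $Y'$ on which
$K_{Y'}+(2k+1)A'$ is nef. Replace $Y$ by a common resolution, so that there
is a morphism $\mu:Y\to Y'$ with $A=\mu^*A'$. The divisor
$Z=K_Y-\mu^*K_{Y'}$ is effective and exceptional, and (1) holds.

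Since $L$ and $\det\G$ are nef, with sum $\mu^*A'$, both have degree zero
on the curves contracted by $\mu$. Hence $\G$ and
$\G^*=\wedge^{k-1}\G\otimes(\det\G)^{-1}$ are both nef on the fibres of
$\mu$. The descent theorem of Greb, Kebekus, Peternell and Taji \cite{gkpt}
says that a vector bundle with this property, on a resolution of a klt
variety, is the pullback of a vector bundle. Since
$\mu_*\OO_Y(\lceil Z\rceil)=\OO_{Y'}$, the projection formula gives (2).
\end{proof}

The next argument combines Siu's bigness criterion with the polynomial
method used for effective base point freeness and Matsusaka's theorem
\cite{kollar,siu2}.

\begin{prop}\label{prop:nonvan}
Suppose that $a\xi-\pi^*L$ is pseudoeffective for some integer $a\ge1$.
Then $H^0(Y,S^m\G)\ne0$ for some $m$ with $1\le m\le ak\delta+2k$.
\end{prop}

\begin{proof}
The class $\xi+t\pi^*L$ is big for $t\gg0$, because $\xi$ is $\pi$-ample
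and $L$ is big. Adding $t(a\xi-\pi^*L)$ shows that $\xi$ is big. As it is
also nef, $\xi^{2k-1}>0$.

Choose $Z$ and $M$ as in lemma \ref{lemma:model}. We have
$0\le M\cdot L^{k-1}\le\delta L^k$. Put $m_0=\lfloor ak\delta\rfloor+1$ and
$b=m_0/a$. Then $bL^k>kM\cdot L^{k-1}$, so $bL-M$ is big by Siu's criterion
\cite[theorem 2.2.15]{lazarsfeld}. Using $K_P=\pi^*(K_Y+\det\G)-k\xi$, we
find
\begin{align*}
m_0\xi+\pi^*\lceil Z\rceil-K_P={}&k\xi+b(a\xi-\pi^*L)+\pi^*(bL-M)\\
&+\pi^*\big(\lceil Z\rceil-Z+(2k+1)L+2k\det\G\big).
\end{align*}
The first term on the right is big and the others are pseudoeffective. So
the left side is $\Q$-linearly equivalent to $H+\Theta$, where $H$ is an
ample and $\Theta$ an effective $\Q$-divisor. Let $\mathcal J$ be the
multiplier ideal of $\Theta$, and let
$$\mathcal F_m=\OO_P(m\xi+\pi^*\lceil Z\rceil)\otimes\mathcal J.$$
For $m\ge m_0$ the class $H+(m-m_0)\xi$ is ample, so Nadel's vanishing
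theorem \cite[theorem 9.4.8]{lazarsfeld} gives
$h^0(\mathcal F_m)=\chi(\mathcal F_m)$. This is a polynomial in $m$ of
degree exactly $2k-1$, since $\xi^{2k-1}>0$. It cannot vanish at all of the
$2k$ integers $m_0,\ldots,m_0+2k-1$. Finally,
$$H^0(P,\mathcal F_m)\subseteq
H^0(Y,S^m\G\otimes\OO_Y(\lceil Z\rceil))=H^0(Y,S^m\G).\qedhere$$
\end{proof}

\section{The canonical degree}\label{sect:top}

We now bound $\delta$ by topology. In this section we fix the following
data: a dominant map $f:(X,D)\dashrightarrow(Y,B)$, with $Y$ projective of
dimension $k\ge1$, and a generically immersive variation $V$ of rank $N$ on
$(Y,B)$ whose pullback extends to a variation $f^*V$ on $(X,D)$. Let $L$
and $W_j$ be as in section \ref{sect:vhs}.

\begin{lemma}\label{lemma:inject}
For $j\ge1$ there is an injection
$$H^0(Y,K_Y+B+jL)\hookrightarrow H^k(U,f^*W_j).$$
\end{lemma}

\begin{proof}
By lemma \ref{lemma:schur}, a nonzero section can be viewed as a logarithmic
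$k$-form with values in $W_j$. It is closed, because $k=\dim Y$. By Hartogs'
theorem its pullback extends to a nonzero closed section $\beta$ of
$\Omega_X^k(\log D)\otimes F^p$, where $F^p$ is the last nonzero step of the
Hodge filtration of $f^*W_j$. We must show that the class of $\beta$ is
nonzero.

Suppose that $D=0$. Let $Q$ be the flat Hermitian form polarizing $f^*W_j$,
and let $\omega$ be a K\"ahler form. Since $Q$ is definite on $F^p$,
$$\int_X Q(\beta\wedge\bar\beta)\wedge\omega^{\dim X-k}\ne0.$$
By Stokes' theorem, $\beta$ is not exact.

Suppose that $D\ne0$. The step $F^{p+k}$ of the Hodge filtration on the
logarithmic de Rham complex of $f^*W_j$ vanishes in degrees less than $k$,
and equals $\Omega_X^k(\log D)\otimes F^p$ in degree $k$. So $\beta$ gives a
nonzero element of $\mathbb H^k(X,F^{p+k})$. This group injects into
$H^k(U,f^*W_j)$, because the spectral sequence of this filtration
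degenerates at $E_1$ by Saito's theory \cite{saito}.
\end{proof}

\begin{prop}\label{prop:top}
We have
$$(K_Y+B)\cdot L^{k-1}+(k+1)L^k\le N^{N^2-N}c(U).$$
\end{prop}

\begin{proof}
Put $h=(k+1)^{N(N-1)/2}c(U)$. By lemmas \ref{lemma:basic},
\ref{lemma:schur} and \ref{lemma:inject},
$$h^0(K_Y+B+jL)\le h\quad\text{for }1\le j\le k.$$
Let $B_1,\ldots,B_t$ be the components of $B$ with $B_i\cdot L^{k-1}>0$, so
that $L$ is nef and big on each of them. Consider the polynomial
$$p(j)=\chi(Y,K_Y+jL)+\sum_{i=1}^t\chi(B_i,K_{B_i}+jL).$$
For $j\ge1$, the Kawamata-Viehweg vanishing theorem lets us replace each
$\chi$ by $h^0$. It also gives an exact sequence
$$0\to H^0(K_Y+jL)\to H^0(K_Y+B+jL)\to H^0(\omega_B\otimes L^{\otimes j})\to0.$$
Since $\bigoplus_i\omega_{B_i}\subseteq\omega_B$, we conclude that
$0\le p(j)\le h$ for $1\le j\le k$. By Riemann-Roch,
$$p(j)=\frac{L^k}{k!}\,j^k+
\frac{(K_Y+2B)\cdot L^{k-1}}{2(k-1)!}\,j^{k-1}+\text{lower order terms}.$$
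Taking the $(k-1)$st difference at $j=1$ yields
$$\frac{(k+1)L^k+(K_Y+2B)\cdot L^{k-1}}2=
\sum_{i=0}^{k-1}(-1)^{k-1-i}\binom{k-1}{i}p(1+i)\le2^{k-1}h.$$
As $B\cdot L^{k-1}\ge0$, the left side of the inequality in the proposition
is at most $2^kh$. By \eqref{eq:dim} we have $N\ge2$, $k+1\le N^2/2$ and
$k\le N(N-1)/2$. Therefore $2^kh\le N^{N^2-N}c(U)$.
\end{proof}

\section{Degree bound: Hodge theoretic case}

The three preceding propositions fit together as follows.

\begin{thm}\label{thm:vhs}
With the data of section \ref{sect:top},
$$\sigma(U)\le4N^{N^2}c(U).$$
\end{thm}

\begin{proof}
Blow up $Y$ so that the bundle $\G$ of section \ref{sect:vhs} is defined.
Put $x=(K_Y+B)\cdot L^{k-1}$. By \eqref{eq:G}, $K_Y+B-\det\G$ is effective,
so $0\le\det\G\cdot L^{k-1}\le x$. Also $K_Y\cdot L^{k-1}\le x$, and $L^k$
is a positive integer. Thus \eqref{eq:delta} gives
$\delta\le(2k+2)x+2k+1$. By proposition \ref{prop:top},
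$$\delta+2\le(2k+2)(x+2)\le(2k+2)N^{N^2-N}c(U).$$
Propositions \ref{prop:compare} and \ref{prop:nonvan}, together with
\eqref{eq:G} and lemma \ref{lemma:basic}, now give
$$\sigma(U)\le ak(\delta+2)\le 2ak(k+1)N^{N^2-N}c(U),$$
where $a=(N^3-N)/6$. Finally $2ak(k+1)\le N^7/24$ by \eqref{eq:dim}, and
$N^{7-N}\le81$ for all $N\ge2$.
\end{proof}

To apply this, we add a level structure. The kernel of
$GL_N(\Z)\to GL_N(\Z/3)$ is torsion free, and its quasi-unipotent elements
are unipotent. For $N\ge2$ its index is at most $\frac{16}{27}3^{N^2}$.
Therefore, if $U'\to U$ is the Galois cover on which an integral local
system of rank $N\ge2$ becomes trivial mod $3$, its degree $e$ satisfies
$4e^2\le10^{N^2}$. By lemma \ref{lemma:basic},
\begin{equation}\label{eq:level}
\sigma(U')\le4N^{N^2}c(U')\quad\Longrightarrow\quad
\sigma(U)\le(10N)^{N^2}c(U).
\end{equation}

\begin{thm}\label{thm:log}
Let $U$ be a smooth quasiprojective variety carrying a polarized integral
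variation of Hodge structure of rank $N$ with infinite monodromy. Then
$$\sigma(U)\le(10N)^{N^2}c(U).$$
\end{thm}

\begin{proof}
Let $U'$ be the cover just described, and write $U'=X'-D'$ for a projective
pair $(X',D')$. Let $\D$ be the period domain, and let $\Gamma$ be the level
$3$ subgroup of the automorphism group of the polarized lattice. By Bakker,
Brunebarbe and Tsimerman \cite[theorem 1.1]{bbt}, the period map factors as
a dominant morphism $U'\to S$ to a quasiprojective variety, followed by a
closed analytic immersion $S\to\Gamma\backslash\D$. Since the monodromy is
infinite, $\dim S>0$.

Choose a projective resolution $Y-B\to S$, where $(Y,B)$ is a projective
pair. The map $Y-B\to\Gamma\backslash\D$ is horizontal on a dense open set,
and hence everywhere. It defines a generically immersive integral variation.
The local monodromies along $B$ and $D'$ are quasi-unipotent by Borel's
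theorem \cite{schmid}, and therefore unipotent. Since $Y-B\to S$ is proper,
$(X',D')\dashrightarrow(Y,B)$ is a dominant map of pairs. Now apply theorem
\ref{thm:vhs} and \eqref{eq:level}.
\end{proof}

\section{Degree bound: general case}

From now on $X$ is a compact K\"ahler manifold. We begin with integral
representations.

\begin{thm}\label{thm:integral}
If $\rho:\pi_1(X)\to GL_N(\Z)$ has infinite image, then
$$\sigma(X)\le(10N)^{N^2}c(X).$$
\end{thm}

\begin{proof}
We have $N\ge2$, and we may assume that $\sigma(X)>N$. The
semisimplification $\rho^{ss}$ of $\rho$ over $\Q$ again preserves a
lattice. By theorem \ref{thm:known}, its complexification underlies a
variation $V$. Let $X'\to X$ be the cover on which $\rho^{ss}$ becomes
trivial mod $3$. The group $\Gamma=\rho^{ss}(\pi_1(X'))$ is discrete and
torsion free.

If $\Gamma$ is trivial, then $\rho(\pi_1(X'))$ is an infinite finitely
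generated nilpotent group. So $b_1(X')>0$, which means that $\sigma(X')=1$.
Then $\sigma(X)\le3^{N^2}$ by lemma \ref{lemma:basic}.

Otherwise the period map $X'\to\Gamma\backslash\D$ of $V$ is nonconstant.
Its image is a compact irreducible analytic space. A resolution $Y$ of this
image carries a generically immersive variation whose pullback to $X'$ is
$V$. The Griffiths bundle on $Y$ is semipositive, and positive at some
point. So $Y$ is Moishezon by Siu \cite{siu1}, and after blowing up we may
assume that it is projective. Apply theorem \ref{thm:vhs} to
$X'\dashrightarrow Y$, and then use \eqref{eq:level}.
\end{proof}

The passage to arbitrary representations uses a standard construction of
Bass \cite{bass}, in which we keep track of the rank.

\begin{lemma}\label{lemma:order}
Suppose that $\sigma(X)>r$, and that $X$ is homotopy equivalent to a
simplicial complex with $s$ simplices. Let $\tau$ be an irreducible complex
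representation of $\pi_1(X)$ of rank $t\le r$. Then there is a
representation on a free abelian group $R$ of rank at most $r^24^{sr^2}$,
with the same kernel as $\tau$, such that $R\otimes\C$ is a direct sum of
$\Aut(\C)$-conjugates of $\tau$.
\end{lemma}

\begin{proof}
A representation of rank $t$ is given by a matrix $x_{ij}$ for each oriented
edge. The conditions are that $x_{ij}x_{ji}=1$, that $x_{ij}x_{jl}=x_{il}$
on triangles, and that $x_{ij}=1$ on a fixed spanning tree. These are
equations of degree at most $2$ in at most $2st^2$ variables. By B\'ezout's
inequality \cite{heintz}, the solution set has at most $4^{st^2}$
irreducible components. The character is constant on each component, by
theorem \ref{thm:known}(1). So the character of $\tau$ has at most
$4^{st^2}$ conjugates, and its values generate a number field $K$ of at most
this degree.

Let $R\subset M_t(\C)$ be the $\Z$-span of the image of $\tau$, with
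$\pi_1(X)$ acting by left multiplication. By Burnside's theorem, $M_t(\C)$
has a basis of the form $\tau(g_1),\ldots,\tau(g_{t^2})$. The map
$$x\mapsto(\tr(x\tau(g_i)))_i$$
embeds the $K$-span $KR$ in $K^{t^2}$. So the algebra $KR$ is a $K$-form of
$M_t(\C)$, and $\tau$ is defined over a finite extension of $K$. By theorem
\ref{thm:known}(2) it is bounded at each finite place, so its traces are
algebraic integers. Thus $R$ embeds in $\OO_K^{t^2}$, which gives the bound
on its rank. Finally $R\otimes\C$ is a subrepresentation of
$KR\otimes_\Q\C$, which is a sum of conjugates of $\tau$.
\end{proof}

This leaves the representations whose semisimplification has finite image.
The argument of \cite{bkt} bounds $\sigma(X)$ by the order of that image. We
can replace this by a function of the rank, using a fact about zero sums.

\begin{lemma}\label{lemma:zerosum}
Suppose that $\Phi\subseteq(\Z/q)^*$ contains at least half of the units.
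Then some nonempty sum of at most $80$ elements of $\Phi$, with repetitions
allowed, is zero.
\end{lemma}

\begin{proof}
Let $\varphi=|(\Z/q)^*|$. Counting one prime at a time, the number of
solutions of $u_1+u_2=u_3+u_4$ in units is
$$\frac{\varphi^4}q\prod_{p\mid q}\Big(1+\frac1{(p-1)^3}\Big)
\le\frac{2\varphi^4}q\exp\Big(\sum_{j\ge1}\frac1{(2j)^3}\Big)
<\frac{5\varphi^4}{2q}.$$
By the Cauchy-Schwarz inequality, $S=\Phi+\Phi$ has at least $q/40$
elements. Suppose that no nonempty sum of at most $40$ elements of $S$ is
zero, and let $S_t$ be the set of sums of at most $t$ elements, including
the empty sum. For $t\le40$, the equation $x+y=0$ has only the trivial
solution with $x\in S_{t-1}$ and $y\in S_1$. In this situation Scherk's
theorem \cite{scherk} gives $|S_t|\ge|S_{t-1}|+|S_1|-1$. Hence
$|S_{40}|\ge40|S|+1>q$, which is impossible.
\end{proof}

Let $J(r)$ be the least integer such that each finite subgroup of $GL_r(\C)$
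has a normal abelian subgroup of index at most $J(r)$. Schur's form of
Jordan's theorem \cite[section 36]{cr} gives
$J(r)\le(\sqrt{8r}+1)^{2r^2}\le(4r)^{2r^2}$.

\begin{prop}\label{prop:unipotent}
Suppose that $\rho:\pi_1(X)\to GL_r(\C)$ has infinite image, and that its
semisimplification has finite image. Then $\sigma(X)\le80J(r)$.
\end{prop}

\begin{proof}
On a Galois \'etale cover $X'$ of degree at most $J(r)$, the composition
factors of $\rho$ are characters of finite order. The restriction of $\rho$
is not their direct sum, since its image is infinite. Therefore
$H^1(X',\chi)\ne0$ for a character $\chi$ of some finite order $q$. By
Galois conjugation, $H^1(X',\chi^u)\ne0$ for all $u\in(\Z/q)^*$. The Hodge
decomposition
$$H^1(X',\chi^u)=H^0(\Omega^1_{X'}\otimes\chi^u)\oplus
\overline{H^0(\Omega^1_{X'}\otimes\chi^{-u})}$$
shows that $H^0(\Omega^1_{X'}\otimes\chi^u)\ne0$ for at least half of the
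units $u$. By lemma \ref{lemma:zerosum}, some product of at most $80$ such
twisted forms is a nonzero untwisted symmetric differential. So
$\sigma(X')\le80$, and lemma \ref{lemma:basic} finishes the proof.
\end{proof}

We can now state the effective form of \cite[theorem 0.1]{bkt} in full
generality.

\begin{thm}\label{thm:general}
Let $X$ be a compact K\"ahler manifold which is homotopy equivalent to a
simplicial complex with $s$ simplices. Suppose that $\pi_1(X)$ has a
representation of rank $r$ over some field with infinite image. Then
$$\sigma(X)\le(10N)^{N^2}s,\qquad\text{where } N=r^24^{sr^2}.$$
\end{thm}

\begin{proof}
We may assume that $\sigma(X)>r$. By theorem \ref{thm:known}(3), the field
has characteristic zero. Since $\pi_1(X)$ is finitely generated, we may take
it to be $\C$. If every composition factor has finite image, then
proposition \ref{prop:unipotent} gives $\sigma(X)\le80(4r)^{2r^2}$, which is
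less than the stated bound. Otherwise, lemma \ref{lemma:order} gives an
integral representation of rank at most $N$ with infinite image. Since
$c(X)\le s$, the result follows from theorem \ref{thm:integral}.
\end{proof}

\section{Large representations}

The rapid growth in $s$ of the last bound comes entirely from the degree of
the trace field. This can be avoided for large representations. Recall that
$\rho$ is {\em generically large} if, for each irreducible compact analytic
subset of positive dimension through a very general point of $X$, the
pullback of $\rho$ to a resolution has infinite image.

\begin{thm}\label{thm:large}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge1$, with a
semisimple generically large representation $\rho:\pi_1(X)\to GL_r(\C)$.
Then
$$\sigma(X)\le4(nr)^{n^2r^2}c(X).$$
\end{thm}

\begin{proof}
We may assume that $\sigma(X)>r$. Apply lemma \ref{lemma:order} to each
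irreducible summand of $\rho$, and take the direct sum. We get an integral
representation with the same kernel as $\rho$, whose complexification is a
sum $V=\bigoplus V_i$ of irreducible representations of rank at most $r$.
By theorem \ref{thm:known}, each $V_i$ underlies a variation. Let
$\theta_i$ be its Higgs field.

As in the proof of theorem \ref{thm:integral}, the period map of $V$ is
defined on a finite \'etale cover of $X$, and $V$ is trivial on its fibres.
Since $\rho$ is generically large, this map is generically finite. So at a
general point $x$, the kernels of the maps
$\theta_i:T_xX\to\End(\Gr_FV_i)_x$ have zero intersection. Some $n$ or fewer
of these kernels already have zero intersection. The sum of the
corresponding $V_i$ is a generically immersive variation on $X$ itself, of
rank at most $nr$. In particular $X$ is Moishezon \cite{siu1}, and so some
blow up $Y$ of $X$ is projective. Theorem \ref{thm:vhs}, which does not
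require discrete monodromy, now applies to $X\dashrightarrow Y$.
\end{proof}

\end{document}
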